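\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Online Total Weighted Completion Time Scheduling\\ on Many Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-preemptive online scheduling on $m$ identical machines. Jobs arrive over time, and the objective is the total weighted completion time. For large $m$, the best known competitive ratio has been $1.791$ since 2010. The best known lower bounds are $1.366$ for deterministic algorithms and $1.157$ for randomized algorithms.

We prove that, as $m$ grows, the optimal deterministic and the optimal randomized competitive ratio converge to the same constant, and that this constant lies between $1.41$ and $1.6$. The upper bound comes from a simple deterministic algorithm with ratio $8/5+O(m^{-1/2})$. It follows Smith's order and limits the sum of the completion times of the running jobs. The lower bound $1.41$ holds for randomized algorithms on any number of machines. The convergence result extends to the problem without weights, for which we raise the randomized lower bound to $1.366$.
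\end{abstract}

\section{Introduction}

Minimizing the total weighted completion time on identical machines is a basic problem of online scheduling. An algorithm learns the processing time and the weight of a job when the job is submitted. It may keep the job waiting, but it cannot interrupt the job after starting it. We compare the cost of the algorithm with that of an optimal offline schedule.

On one machine, the optimal deterministic ratio is $2$ \cite{AP04,HV96}. Parallel machines allow better ratios, because the algorithm can start some jobs early and keep other machines free for later arrivals. How much this helps is a long-standing question. Sitters \cite{Sit10} gave an algorithm whose ratio tends to $1.791$ as the number $m$ of machines grows. Schwiegelshohn \cite{Sch22} computed deterministic lower bounds that decrease to about $1.366$. For even $m$ and jobs without weights, he also obtained the ratio $1.546$, and he showed that weights rule out this ratio on two machines. With weights, the gap for large $m$ has remained above $0.42$. To our knowledge, it was also open whether the optimal ratio has a limit and whether randomization helps on many machines.

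\subsection{Our Contribution}

Let $\rho_m^{\rm det}$ and $\rho_m^{\rm rand}$ be the optimal deterministic and randomized competitive ratios for the weighted problem on $m$ machines. Our main result is
\[
1.41\;\le\;\lim_{m\to\infty}\rho_m^{\rm rand}\;=\;\lim_{m\to\infty}\rho_m^{\rm det}\;\le\;1.6 .
\]
It combines three theorems.

Theorem~\ref{thm:lower} gives the lower bound $1.41$ for every $m$, even with randomization. Without weights, it gives $1.366$.

Theorem~\ref{thm:upper} shows that a deterministic algorithm has ratio at most
\[
\frac85+\frac{8\,(1+\sqrt{2m-1})}{15\,m}.
\]
This improves the published deterministic bounds for the weighted problem for every $m\ge4$, and it is below $1.791$ for every $m\geq 21$. The algorithm only inspects the first job in Smith's order and one sum over the running jobs.

Theorem~\ref{thm:limit} shows that the two limits exist and coincide, with or without weights. Its proof turns a randomized algorithm for a very large system into an almost equally good deterministic algorithm for a smaller system.

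We do not determine the limit exactly. For jobs without weights and even $m$, the bound $1.546$ of \cite{Sch22} remains smaller than ours.

\subsection{Related Work}

Hoogeveen and Vestjens \cite{HV96} solved the deterministic single machine problem without weights, and Anderson and Potts \cite{AP04} added weights. On parallel machines without weights, Liu and Lu \cite{LL09} obtained the ratio $2$. With weights, the ratio for arbitrary $m$ was reduced to $3.28$ by Megow and Schulz \cite{MS04}, to $2.62$ by Correa and Wagner \cite{CW09}, to $2.5-\frac1{2m}$ by Tao \cite{Tao14}, and to $2.11$ by Ma and Tao \cite{MT18}. Correa and Wagner also gave a randomized algorithm with a ratio below $2$. The ratio of Sitters \cite{Sit10} is $(1+1/\sqrt m)^2\,\frac{3e-2}{2e-2}$.

The lower bounds valid for all $m$ are $1.309$ by Vestjens \cite{Ves97} and about $1.366$ by Schwiegelshohn \cite{Sch22} in the deterministic case, and $1.157$ by Seiden \cite{Sei00} in the randomized case. L\"ubbecke, Maurer, Megow, and Wiese \cite{LMMW16} showed that the optimal ratio for a fixed $m$ can be approximated by a finite enumeration. This yields neither explicit values nor a relation between different machine numbers.

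We use several ideas from earlier work. The pattern of many small jobs comes from \cite{Ves97,Sch22}, and \cite{Sch22} submits increasingly heavy jobs on two machines. Our algorithm is closest to that of Tao \cite{Tao14}, which delays the first job in Smith's order according to the remaining work of the running jobs. Decomposing the objective along prefixes of Smith's order and bounding mean busy times are standard, see \cite{Goe97}. Geometric rounding and time stretching are taken from \cite{Afr99,LMMW16}.

\subsection{Outline}

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:pattern} derives two constraints on every competitive algorithm, and Section~\ref{sec:lower} turns them into lower bounds. Section~\ref{sec:alg} presents and analyzes the algorithm. Section~\ref{sec:limit} proves convergence.

\section{Notations}\label{sec:not}

An instance $I$ is a finite set of jobs. Job $J_j$ has submission time $r_j\ge0$, processing time $p_j>0$, and weight $w_j>0$. We write $s_j$ and $C_j=s_j+p_j$ for its start and completion time in the online schedule, and $C_j^*$ for its completion time in an optimal schedule. The job is \emph{waiting} during $[r_j,s_j)$ and \emph{running} during $[s_j,C_j)$. The optimal value of $\sum w_jC_j$ on $m$ machines is $\OPT_m(I)$.

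An algorithm is $c$-competitive if its expected cost is at most $c\cdot\OPT_m(I)$ for every fixed instance $I$. \emph{Smith's order} sorts the jobs by non-increasing $w_j/p_j$, with ties broken by order of arrival. We write $y_+=\max\{y,0\}$.

\section{Key Patterns}\label{sec:pattern}

Fix $m$ and a $c$-competitive randomized algorithm with $1<c<2$, and let $a=c-1$. A \emph{unit instance} has at least $m$ jobs, all with processing time $1$. For such an instance $I$, let $mF_I(t)$ be the expected number of jobs started strictly before $t$. Let $mA_I$ be the expected sum of the $m$ earliest start times. If $N(t)$ jobs start before $t$, this sum equals $\int_0^\infty(m-N(t))_+\,dt$. Hence
\begin{equation}\label{eq:avg}
A_I\ge\int_0^T(1-F_I(t))\,dt\qquad\text{for every }T>0 .
\end{equation}
For the instance $I_0$ of $m$ jobs with weight $1$ submitted at time $0$, competitiveness gives $A_{I_0}\le a$.

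Both patterns keep the jobs of $I$ submitted before some time $t$, discard the others, and add new jobs at time $t$. This does not change the behavior of the algorithm before $t$. The first pattern adds small jobs of weight $1$.

\begin{lemma}\label{lem:small}
For every unit instance $I$ and $0<t\le1$,
\begin{equation}\label{eq:volterra}
F_I(t)\le 1-\frac{(1-at)^2}{c}+2\int_0^t(t-s)F_I(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=(1-at)/c$ and add $nm$ jobs with processing time $\lambda/n$. As $n\to\infty$, the optimal cost is at most $nm(t+\lambda/2)+O(1)$.

Let $y(v)$ be the fraction of the machines that run small jobs at time $v$ in the online schedule. Then $\int y=\lambda$. A completion time is at least the midpoint of the processing interval, so the small jobs satisfy
\[
\frac{\lambda}{nm}\sum C_j\ge\int_t^\infty v\,y(v)\,dv\ge(1+t)\lambda-\int_t^{1+t}(1+t-v)\,y(v)\,dv .
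\]
For $t<v<1+t$, all unit jobs started in $(v-1,t)$ are running at $v$. Thus $\mathbb E\,y(v)\le1-F_I(t)+F_I(v-1)$ for almost all such $v$. Taking expectations and letting $n\to\infty$ yields
\[
(1+t)\lambda-\frac{1-F_I(t)}2-\int_0^t(t-s)F_I(s)\,ds\le c\Bigl(t\lambda+\frac{\lambda^2}2\Bigr).
\]
Substituting $\lambda$ gives Eq.~\eqref{eq:volterra}.
\end{proof}

The second pattern adds heavy unit jobs, so it produces another unit instance. Let $\mu$ be the infimum of $A_I$ over all unit instances. Then $\mu\le a$.

\begin{lemma}\label{lem:heavy}
In the weighted problem, $F_I(t)\le ct+a-\mu$ for every unit instance $I$ and $0<t\le1$.
\end{lemma}

\begin{proof}
Add $m$ unit jobs of weight $w$, and call the result $I'$. Let $\sigma_1\le\sigma_2\le\cdots$ be the start times in the online schedule for $I'$, and let $n$ of them be smaller than $t$. We have $n\le m$ because $t\le1$. Also $\sigma_{m+i}\ge\sigma_i+1$, since only $m$ jobs can run at once. The start times of the new jobs therefore sum to at least
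\[
\sum_{i=n+1}^{n+m}\sigma_i\ge\sum_{i=1}^m\sigma_i+n .
\]
So the expected cost is at least $wm(A_{I'}+F_I(t)+1)$, and $A_{I'}\ge\mu$. As $w\to\infty$, the optimal cost is at most $wm(t+1)+O(1)$. Hence $\mu+F_I(t)+1\le c(t+1)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
On any number of machines, no randomized online algorithm is $1.41$-competitive for the total weighted completion time, and none is $1.366$-competitive for the total completion time.
\end{theorem}

\begin{proof}
Choose $0\le t_1<T<1$. Let $\bar F(t)=ct$ for $t<t_1$, and let $\bar F$ satisfy Eq.~\eqref{eq:volterra} with equality on $[t_1,T]$. On this interval $\bar F''=2\bar F-2a^2/c$, so
\[
\bar F(t)=\frac{a^2}c+\alpha\cosh\bigl(\sqrt2\,(t-t_1)\bigr)+\beta\sinh\bigl(\sqrt2\,(t-t_1)\bigr),
\]
where
\[
\alpha=1-\frac{(1-at_1)^2+a^2}{c}+\frac{ct_1^3}3,\qquad
\beta=\frac1{\sqrt2}\Bigl(\frac{2a(1-at_1)}c+ct_1^2\Bigr).
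\]

Consider the weighted problem and any unit instance $I$. Let $D$ be the supremum of $F_I-\bar F$ on $(0,T]$. The difference is at most $a-\mu$ on $(0,t_1)$ by Lemma~\ref{lem:heavy}, and at most $T^2D_+$ on $[t_1,T]$ by Lemma~\ref{lem:small}. Since $T<1$ and $a-\mu\geq 0$, it follows that $D\le a-\mu$. Apply Eq.~\eqref{eq:avg} and take the infimum over $I$. This gives $\mu\ge\int_0^T(1-\bar F)-T(a-\mu)$, and therefore
\begin{equation}\label{eq:need}
a\ge T-\int_0^T\bar F(t)\,dt .
\end{equation}

Without weights, take $t_1=0$ and $I=I_0$. Lemma~\ref{lem:small} alone then gives $D\le0$, and Eq.~\eqref{eq:need} follows from $A_{I_0}\le a$.

With $\omega=\sqrt2\,(T-t_1)$, we have
\[
\int_0^T\bar F=\frac{ct_1^2}2+\frac{a^2}c(T-t_1)+\frac{\alpha\sinh\omega+\beta(\cosh\omega-1)}{\sqrt2}.
\]
Both rows of the following table, rounded to five decimals, contradict Eq.~\eqref{eq:need}.
\begin{center}
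\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $a$ & $t_1$ & $T$ & $\alpha$ & $\beta$ & $T-\int_0^T\bar F$\\ \hline
with weights & 0.41 & 0.36 & 0.88 & 0.38740 & 0.47974 & 0.41060\\
without weights & 0.366 & 0 & 0.865 & 0.16987 & 0.37892 & 0.36699\\ \hline
\end{tabular}
\end{center}
\end{proof}

\section{Algorithm}\label{sec:alg}

Let $Z(u)$ be the sum of the completion times of the jobs running at time $u$. Algorithm~\ref{alg} starts jobs in Smith's order as long as $Z$ stays within a budget that grows linearly with time. It only needs to act at submissions, at completions, and when the test in Line~\ref{line:test} becomes true.

\begin{algorithm}[ht]
\caption{Completion Time Budget, at the current time $u$}\label{alg}
\begin{algorithmic}[1]
\State insert the jobs submitted at time $u$ into the queue, which is kept in Smith's order
\While{the queue is not empty and a machine is idle}
\State let $J_j$ be the first job of the queue
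\If{$Z(u)+p_j\le\frac32\,m\,u$}\label{line:test}
\State remove $J_j$ from the queue, start it, and update $Z(u)$
\Else{} leave the loop
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

A running job is charged its completion time and not merely its remaining processing time. The test therefore becomes stricter as machines fill up. The algorithm starts long jobs quickly while many machines are idle, but it never commits all machines beyond time $(\frac32+\frac1m)u$. Indeed, $Z$ increases only when a job starts, so
\begin{equation}\label{eq:inv}
Z(u)\le\bigl(\tfrac32m+1\bigr)u\qquad\text{for all }u .
\end{equation}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} has competitive ratio at most $\frac85+\frac{8(1+\sqrt{2m-1})}{15m}$ for the total weighted completion time on $m$ identical machines.
\end{theorem}

We split the schedule into blocks and reduce the analysis of a block to one integral inequality. That inequality is proved in Section~\ref{sec:integral}.

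\subsection{Blocks}

Number the jobs in Smith's order. Let $d_k=w_k/p_k-w_{k+1}/p_{k+1}\geq 0$, where the ratio after the last job is $0$. Every schedule satisfies
\begin{equation}\label{eq:prefix}
\sum_jw_jC_j=\sum_kd_k\sum_{j\le k}p_jC_j .
\end{equation}
Fix $k$, and let $[t_0,T]$ be a connected component of $\bigcup_{j\le k}[r_j,s_j]$. The corresponding \emph{block} $B$ consists of the jobs $j\le k$ whose intervals lie in this component. The blocks partition the first $k$ jobs. Put
\[
V=\sum_{j\in B}p_j,\qquad P=\max_{j\in B}p_j,\qquad L=\sum_{j\in B}p_jC_j^* .
\]

At every time $u\in[t_0,T)$, some job of $B$ is waiting. Hence the first waiting job belongs to $B$, and so does every job started at $u$. Any other job running at $u$ started before $t_0$ and completes after $t_0$. We call such jobs \emph{old}. They all run at the same time just before $t_0$, so Eq.~\eqref{eq:inv} gives
\begin{equation}\label{eq:old}
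\sum_{i\text{ old}}C_i\le\bigl(\tfrac32m+1\bigr)t_0 .
\end{equation}
By the rule of the algorithm, at every $u\in[t_0,T)$,
\begin{equation}\label{eq:alt}
m\text{ jobs are running}\qquad\text{or}\qquad Z(u)>\tfrac32mu-P .
\end{equation}

\begin{lemma}\label{lem:opt}
For every $\lambda\ge0$,
\begin{equation}\label{eq:opt}
L\ge\sum_{j\in B}\Bigl((t_0+\lambda)p_j+\frac{p_j^2+(p_j-\lambda)_+^2}2\Bigr)-\frac{m\lambda^2}2 .
\end{equation}
Moreover, $(t_0+P)V\le\gamma L$ for $\gamma=(1+\sqrt{2m-1})/2$.
\end{lemma}

\begin{proof}
No job of $B$ is submitted before $t_0$. Let $t_0+X_j$, with $X_j\subset[0,\infty)$, be the processing interval of $J_j$ in the optimal schedule. Then $p_jC_j^*=t_0p_j+p_j^2/2+\int_{X_j}v\,dv$. Write $v=\max\{v,\lambda\}-(\lambda-v)_+$. We have
\[
\int_{X_j}\max\{v,\lambda\}\,dv\ge\int_0^{p_j}\max\{v,\lambda\}\,dv=\lambda p_j+\frac{(p_j-\lambda)_+^2}2 .
\]
At most $m$ intervals overlap, so $\sum_j\int_{X_j}(\lambda-v)_+\,dv\le m\lambda^2/2$. This proves Eq.~\eqref{eq:opt}.

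Now take $\lambda=P/\gamma$ and keep the quadratic terms of the longest job only. Since $\gamma\ge1$,
\[
L\ge\Bigl(t_0+\frac P\gamma\Bigr)V+\frac{P^2}{2\gamma^2}\bigl(\gamma^2+(\gamma-1)^2-m\bigr),
\]
and the last bracket is zero.
\end{proof}

From now on, let $R=8/5$. The next lemma contains all numerical work for the upper bound.

\begin{lemma}\label{lem:int}
Let $0<t<1$ and $\lambda=1-t$. For $t\le u<R$, write $x=R-u$ and
\[
\kappa(u)=\min\Bigl\{\frac xu,\ \frac{x+0.6\lambda}{u+\lambda}\Bigr\}.
\]
For $z\in(0,\infty]$, define
\[
\Phi_z(u)=\begin{cases}
\min\bigl\{x\bigl(1-\frac{3t}{2z}\bigr),\ \frac32\kappa(u)(u-t)\bigr\}&\text{if }u<z,\\[3pt]
\min\bigl\{x,\ \frac32\kappa(u)u\bigr\}&\text{if }u\ge z.
\end{cases}
\]
Then $\int_t^R\Phi_z(u)\,du\ge0.825\,\lambda^2$.
\end{lemma}

In the application, $z$ is the completion time of an old job. The two entries of each minimum correspond to the two alternatives in Eq.~\eqref{eq:alt}.

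\begin{lemma}\label{lem:block}
Let $t=t_0+\frac{2(t_0+P)}{3m}$. Then $\sum_{j\in B}p_jC_j\le R\,\bigl(L+(t-t_0)V\bigr)$.
\end{lemma}

\begin{proof}
If $T\le Rt$, then $C_j\le R(t+p_j)$ for all $j\in B$, and Eq.~\eqref{eq:opt} with $\lambda=0$ proves the claim. Otherwise, define $\lambda>0$ by $T=R(t+\lambda)-\frac29\lambda$. Scale time so that $t+\lambda=1$. Then $T=R-\frac29\lambda$.

\emph{Credits.} Define
\[
\Gamma(u,q)=q(R-u)-0.2q^2+0.8(q-\lambda)_+^2 .
\]
By Eq.~\eqref{eq:opt},
\begin{equation}\label{eq:credit}
R\bigl(L+(t-t_0)V\bigr)-\sum_{j\in B}p_jC_j\ge\sum_{j\in B}\Gamma(s_j,p_j)-0.8\,m\lambda^2 .
\end{equation}
We have $\Gamma(T,q)\ge0$ for all $q\ge0$. For $q\le\lambda$, this follows from $\frac29>0.2$. For $q\ge\lambda$, the value is $0.6q^2-\frac{62}{45}\lambda q+0.8\lambda^2$, which has a negative discriminant.

While $J_j$ runs, its remaining time is $q=C_j-u$, and $\Gamma(u,q)$ decreases at the rate
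\[
h(u,q)=x+0.6q+1.6(q-\lambda)_+,\qquad x=R-u .
\]
This rate is positive for $u\le T$. Also $s_j\le T$ and $\Gamma(u,0)=0$. Hence
\begin{equation}\label{eq:rate}
\sum_{j\in B}\Gamma(s_j,p_j)\ge\int_t^TH(u)\,du,
\end{equation}
where $H(u)$ is the sum of $h(u,C_j-u)$ over the jobs of $B$ running at $u$.

\emph{The two alternatives.} For $t\le u<T$, we have $h(u,q)\ge x$ and $h(u,q)\ge\kappa(u)(u+q)$. The second inequality holds at $q=0$ and at $q=\lambda$ by the definition of $\kappa$, and so it holds in between. Beyond $\lambda$, the slope of $h$ is $2.2$, while $\kappa(u)\le2.2$ because $u+\lambda\ge1$.

Let $o(u)$ be the number of old jobs running at $u$, and let $Z_o(u)$ be the sum of their completion times. Since $u+q=C_j$, Eq.~\eqref{eq:alt} yields
\begin{equation}\label{eq:H}
H(u)\ge\min\Bigl\{x\bigl(m-o(u)\bigr),\ \kappa(u)\bigl(\tfrac32mu-P-Z_o(u)\bigr)\Bigr\}.
\end{equation}

\emph{Averaging over old jobs.} Let $z$ be a random variable that selects $C_i$ with probability $C_i/(\frac32mt)$ for each old job $J_i$, and $\infty$ otherwise. By Eq.~\eqref{eq:old} and the choice of $t$,
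\[
P+\sum_{i\text{ old}}C_i\le\tfrac32mt .
\]
So this is a distribution, and $\Pr[z=\infty]\ge P/(\frac32mt)$. It follows that
\[
o(u)=m\,\mathbb E\Bigl[\frac{3t}{2z}\,\mathbf 1_{u<z}\Bigr],\qquad
P+Z_o(u)\le\tfrac32mt\,\Pr[u<z].
\]
Each entry of the minimum in Eq.~\eqref{eq:H} is therefore at least $m$ times the expectation of the corresponding entry of $\Phi_z(u)$. Hence $H(u)\ge m\,\mathbb E\,\Phi_z(u)$.

Finally, $\Phi_z(u)\le x$ implies $\int_T^R\Phi_z\le\frac2{81}\lambda^2$. Lemma~\ref{lem:int} gives
\[
\int_t^TH(u)\,du\ge\bigl(0.825-\tfrac2{81}\bigr)m\lambda^2>0.8\,m\lambda^2 .
\]
Together with Eq.~\eqref{eq:credit} and \eqref{eq:rate}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:opt} and \ref{lem:block}, every block satisfies
\[
\sum_{j\in B}p_jC_j\le\frac85\Bigl(1+\frac{2\gamma}{3m}\Bigr)\sum_{j\in B}p_jC_j^* .
\]
Sum over the blocks of each prefix and apply Eq.~\eqref{eq:prefix} to both schedules.
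\end{proof}

\subsection{The Integral Inequality}\label{sec:integral}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
The minimum defining $\kappa(u)$ is attained by its second entry for $u\le1$ and by its first entry for $u\ge1$. Put $\vartheta(u)=\frac32u\kappa(u)/x$. For $u\le1$,
\[
\vartheta(u)=\frac32\cdot\frac u{u+\lambda}\Bigl(1+\frac{0.6\lambda}x\Bigr),
\]
and $\vartheta(u)=\frac32$ for $u\ge1$. So $\vartheta$ is continuous and non-decreasing. Let $u_0\in[t,1]$ be the first point with $\vartheta\ge1$. Define
\begin{gather*}
f(u)=\tfrac32\kappa(u)(u-t)=x\,\vartheta(u)\Bigl(1-\frac tu\Bigr),\qquad
\eta(v)=R-\sqrt{v(2R-v)},\\
W(v)=\int_t^vf(u)\,du+\frac{(R-v)^2}2-\frac32\,t\,\eta(v).
\end{gather*}

\emph{Step 1: $\int_t^R\Phi_z\ge W(v)$ for some $v\in[t,R]$.}
We may assume $z\ge t$, since all $z\le t$ give the same function.

Suppose first that $z\ge u_0$, and let $z'=\min\{z,R\}$. As $f/x$ is non-decreasing, there is a $v\in[t,z']$ such that $\Phi_z=f$ on $(t,v)$ and $\Phi_z=x(1-\frac{3t}{2z})$ on $(v,z')$. On $(z',R)$ we have $\Phi_z=x$. By the inequality of arithmetic and geometric means,
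\[
\frac1z\int_v^{z'}x\,du\le R-\frac{z'}2-\frac{v(2R-v)}{2z'}\le\eta(v).
\]
Hence $\int_t^R\Phi_z\ge W(v)$.

Now suppose that $z<u_0$. Then $\Phi_z\ge f$ on $[z,u_0)$ and $\Phi_z=x$ on $[u_0,R)$. On $[t,z)$ we have $f\le x(1-t/u)$, so
\[
\int_t^z(f-\Phi_z)\,du\le Rt\int_{2z/3}^z\Bigl(\frac3{2z}-\frac1u\Bigr)du=Rt\Bigl(\frac12-\ln\frac32\Bigr)<0.152\,t .
\]
On the other hand, $\frac32\eta(u_0)\ge\frac32\eta(1)>0.175$. Hence $\int_t^R\Phi_z\ge W(u_0)$.

\emph{Step 2: $W$ attains its minimum in $[\max\{t,\frac12\},1]$.}
We have
\[
\frac{W'(v)}{R-v}=\vartheta(v)\Bigl(1-\frac tv\Bigr)-1+\frac{3t}{2\sqrt{v(2R-v)}} .
\]
For $v\ge1$, the right-hand side equals
\[
\frac12-\frac{3t}{2v}\Bigl(1-\sqrt{\frac v{2R-v}}\Bigr)\ge\frac12-\frac32\Bigl(1-\sqrt{\frac5{11}}\Bigr)>0 .
\]
Let $t\le v\le\frac12$. The expression $(R-v+0.6\lambda)/(v+\lambda)$ decreases in $\lambda$, and $\lambda\ge1-v$. So $\kappa(v)\le2.2-1.6v$. This implies $\vartheta(v)\le1$, because $2.4v^2-4.3v+1.6>0$ on $[0,\frac12]$. Also $\frac32v\le\sqrt{v(2R-v)}$. Therefore $W'(v)\le0$.

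\emph{Step 3: a rational lower bound.}
Let $v$ lie in the interval of Step~2. Write $v=t+\lambda y$ with $0\le y\le1$, and let $d=1-v=\lambda(1-y)\le\frac12$. Then $R-v=0.6+d$.

The number $\eta(v)$ is the smaller root of $\eta(2R-\eta)=(0.6+d)^2$. For $\eta_0=\frac13(0.6+d)^2+\frac16d^2$,
\[
\eta_0(2R-\eta_0)-(0.6+d)^2=(0.0096-0.016d)+d^2(0.32-0.4d-0.25d^2)>0 .
\]
So $\eta(v)\le\eta_0$, which gives
\[
\frac{(R-v)^2}2-\frac32\,t\,\eta(v)\ge\frac\lambda2(0.6+d)^2-\frac{1-\lambda}4\,d^2 .
\]
For $0\le\tau\le\lambda$, the function $\kappa(t+\tau)=\frac{1.6(1+\lambda)}{1+\tau}-1$ is convex in $\tau$. Jensen's inequality, with density proportional to $\tau$ on $[0,\lambda y]$, gives
\[
\int_t^vf(u)\,du\ge\tfrac34\lambda^2y^2\,\kappa\bigl(t+\tfrac23\lambda y\bigr).
\]
Together, $W(v)/\lambda^2\ge0.18/\lambda+G(\lambda,y)$, where
\[
G(\lambda,y)=\frac34y^2\Bigl(\frac{1.6(1+\lambda)}{1+\frac23\lambda y}-1\Bigr)+0.6(1-y)+\frac{3\lambda-1}4(1-y)^2 .
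\]

\emph{Step 4: three values of $\lambda$ suffice.}
Since $\frac23y<1$, the function $G$ is concave in $\lambda$. The inequality of arithmetic and geometric means gives
\[
0.18/\lambda\ge0.5-0.36\lambda\qquad\text{and}\qquad0.18/\lambda\ge0.395-0.22\lambda .
\]
Use the first bound for $\lambda\le\frac34$ and the second for $\lambda\ge\frac34$. Their values at $0$, $\frac34$, and $1$ are $0.5$, $0.23$, and $0.175$. By concavity, it remains to show for $0\le y\le1$ that
\[
G(0,y)\ge0.325,\qquad G(\tfrac34,y)\ge0.595,\qquad G(1,y)\ge0.65 .
\]
The first follows from $G(0,y)=0.3375+0.2(y-\frac14)^2$. For the others, note that $(1-y)(y-\frac23)^2\ge0$ means $y^3\le\frac49-\frac{16}9y+\frac73y^2$. Hence
\begin{align*}
(2+y)\bigl(G(\tfrac34,y)-0.595\bigr)&=0.635-2.1325y+2.1y^2-0.4375y^3\\
&\ge0.44-1.355y+1.079y^2,\\
(3+2y)\bigl(G(1,y)-0.65\bigr)&=1.35-3.9y+3.25y^2-0.5y^3\\
&\ge1.127-3.012y+2.083y^2 .
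\end{align*}
Both quadratics have negative discriminants, so they are positive. Thus $W\ge0.825\lambda^2$ on $[t,R]$, and Step~1 completes the proof.
\end{proof}

\section{Environments with Many Machines}\label{sec:limit}

We now show that randomization gives no advantage in the limit.

\begin{theorem}\label{thm:limit}
For every $0<\eps\le0.1$ there is an $m_0$ such that
\[
\rho_m^{\rm det}\le(1+\eps)^5(1+8\eps)\,\rho_M^{\rm rand}\qquad\text{whenever }m\ge m_0\text{ and }M\ge m/\eps .
\]
Consequently, $\rho_m^{\rm det}$ and $\rho_m^{\rm rand}$ converge to a common limit. The same holds for the problem without weights.
\end{theorem}

The construction needs a few spare machines. The following lemma bounds their cost.

\begin{lemma}\label{lem:merge}
If $m/2\le m'\le m$, then $\OPT_{m'}(I)\le\bigl(1+\frac{2(m-m')}m\bigr)\OPT_m(I)$.
\end{lemma}

\begin{proof}
Take an optimal schedule on $m$ machines and pair up the $2(m-m')$ machines with the smallest cost. Merge each pair into one machine that runs the jobs as early as possible, in order of their completion times $C_j^*$. It suffices to show that each merged job $J_j$ completes by $2C_j^*$.

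Let $J_k$ be the last job up to $J_j$ in this order that now starts at its submission time. Then $J_j$ completes at $r_k$ plus the processing times of the jobs from $J_k$ to $J_j$. Those from the original machine of $J_k$ sum to at most $C_j^*-r_k$. The others sum to at most $C_j^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take a $c$-competitive randomized algorithm for $M$ machines. We construct a deterministic algorithm for an instance $I$ on $m\ge1/\eps$ machines.

\emph{Rounding the instance.} Round each $p_j$ up to a power $p_j'$ of $1+\eps$, and let $r_j'=\max\{r_j,\eps p_j'\}$. Multiplying all completion times of a schedule for $I$ by $(1+\eps)^2$ gives a feasible schedule for the new instance $I'$. So $\OPT_m(I')\le(1+\eps)^2\OPT_m(I)$.

\emph{A fractional schedule.} Let $k=\lceil M/((1-2\eps)m)\rceil$ and $m'=\lfloor M/k\rfloor$. Then $M/k\le(1-2\eps)m$ and $m'\ge(1-4\eps)m$. Give the randomized algorithm $k$ copies of every job of $I'$. Let $\nu_j$ be the distribution of the start time of a uniformly chosen copy of $J_j$. The restriction of these distributions to $[0,u)$ is determined by the jobs submitted before $u$. The \emph{load} at time $u$ satisfies
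\begin{equation}\label{eq:load}
\sum_j\nu_j\bigl((u-p_j',u]\bigr)\le M/k\le(1-2\eps)m .
\end{equation}
The copies can be scheduled on $k$ groups of $m'$ machines. With Lemma~\ref{lem:merge}, this gives
\begin{equation}\label{eq:frac}
\sum_jw_j\Bigl(\int s\,d\nu_j(s)+p_j'\Bigr)\le c\,\OPT_{m'}(I')\le c\,(1+8\eps)(1+\eps)^2\OPT_m(I).
\end{equation}

\emph{Selecting jobs.} For $i\in\mathbb Z$, let $a_i=(1+\eps)^i$ and call $[a_i,a_{i+1})$ epoch $i$. Let $n_{p,i}$ be the total mass that the distributions $\nu_j$ with $p_j'=p$ put on this epoch. For each size $p$, epoch $i$ selects the $\lceil n_{p,i}\rceil$ heaviest unselected jobs of size $p$ with $r_j'<a_{i+1}$, or all of them if there are fewer. Let $i(j)$ be the epoch that selects $J_j$.

Let $Q$ be the set of jobs of one size whose weight is at least some threshold. By induction on $i$, at least $\sum_{j\in Q}\nu_j([0,a_{i+1}))$ jobs of $Q$ are selected up to epoch $i$. Indeed, either epoch $i$ selects $\lceil n_{p,i}\rceil$ jobs of $Q$, or it leaves no job of $Q$ with $r_j'<a_{i+1}$ unselected. So every job is eventually selected, and $\sum_{j\in Q}a_{i(j)}\le\sum_{j\in Q}\int s\,d\nu_j$. Integrating over the threshold and summing over the sizes yields
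\begin{equation}\label{eq:select}
\sum_jw_ja_{i(j)}\le\sum_jw_j\int s\,d\nu_j(s).
\end{equation}

\emph{Reserving intervals.} A size $p$ is \emph{large} in epoch $i$ if $p>\eps^3a_i$, and \emph{small} otherwise. Let $b(u)$ be the part of the load that comes from starts whose size is large in their epoch.

For a large size $p$, let $X(v)$ be the part of the mass $n_{p,i}$ that lies in $[a_i,v]$. Reserve the interval $[\tau_l,\tau_l+p)$ for the $l$th selected job, where $\tau_l=\inf\{v\ge a_i:X(v)>l-1\}$. The point $\tau_l$ lies in epoch $i$. For $l\le l'$, the mass in $[\tau_l,\tau_{l'}]$ is at least $l'-l$. Hence the number of these intervals that contain $u$ exceeds the contribution of the pair $(p,i)$ to $b(u)$ by at most one.

Such an interval can contain $u$ only if
\[
\eps^3a_i<p<a_{i+1}/\eps\qquad\text{and}\qquad a_i\le u<a_{i+1}(1+1/\eps).
\]
The number of pairs $(p,i)$ with these properties is bounded by a constant $K=K(\eps)\geq 1$. Let $m_0=\lceil K/\eps\rceil$. For $m\ge m_0$, at most $b(u)+K\le m$ reserved intervals contain any time $u$. We assign them to machines greedily, in order of their left endpoints.

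\emph{An auxiliary schedule.} A large job becomes due at the left endpoint of its interval. A small job selected in epoch $i$ becomes due at $a_i$. A free machine starts its next large job if that job is due. Otherwise, it starts a due small job from the earliest epoch, if there is one.

A large job due at $\tau$ starts by $(1+\eps^3)\tau$. This follows by induction along its machine: the job waits only for a small job started before $\tau$ or for the preceding large job, whose reserved interval ends by $\tau$.

We claim that every small job starts in the epoch that selects it. Let $i$ be the first epoch in which this fails. Then all machines are busy throughout this epoch. Let $\ell=\eps a_i$ be its length, and let $\Delta=\eps^3a_{i+1}\le1.1\eps^2\ell$. The work done in the epoch has three parts.
\begin{itemize}
\item Small jobs of earlier epochs have already started, so they contribute at most $m\Delta$.
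\item Large jobs contribute at most the integral of $b+K$ over $[a_i-\Delta,a_{i+1}]$.
\item Small jobs of epoch $i$ contribute at most $\sum_{p\text{ small}}(n_{p,i}+1)p$. Here $\sum n_{p,i}\,p$ is at most the integral of the load minus $b$ over $[a_i,a_{i+1}+\Delta]$, and the geometric sum $\sum p$ is at most $2\eps\ell$.
\end{itemize}
By Eq.~\eqref{eq:load} and $K\le\eps m$, the total is at most
\[
m\Delta+(1-\eps)m(\ell+2\Delta)+2\eps\ell\le(1-\eps+3.3\eps^2)\,m\ell+2\eps\ell<m\ell,
\]
where we use $\eps\le0.1$ and $m\ge10$. This contradiction proves the claim. So every job $J_j$ starts between $a_{i(j)}$ and $(1+\eps)^2a_{i(j)}$ in the auxiliary schedule.

\emph{The online schedule.} Multiply all auxiliary start times by $1+\eps$. The auxiliary decisions in epoch $i$ depend only on jobs submitted before $a_{i+1}$, and they are now carried out no earlier than $a_{i+1}$. We thus obtain a feasible deterministic online schedule with $s_j\le(1+\eps)^3a_{i(j)}$. Eq.~\eqref{eq:frac} and \eqref{eq:select} bound its cost by $c\,(1+\eps)^5(1+8\eps)\OPT_m(I)$, which proves the stated inequality.

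Letting first $M\to\infty$, then $m\to\infty$, and finally $\eps\to0$ gives
\[
\limsup_m\rho_m^{\rm det}\le\liminf_M\rho_M^{\rm rand}.
\]
Since $\rho_m^{\rm rand}\le\rho_m^{\rm det}$ for every $m$, both sequences converge to the same limit. The construction never changes a weight, so it also applies to the problem without weights.
\end{proof}

By Theorems~\ref{thm:lower} and \ref{thm:upper}, the common limit for the weighted problem lies in $[1.41,\,1.6]$. Its exact value remains open, as does the question of whether it exceeds the limit for the problem without weights.

\begin{thebibliography}{99}
\bibitem{Afr99} F.~Afrati et al. Approximation schemes for minimizing average weighted completion time with release dates. In \emph{Proc.\ FOCS}, 1999.
\bibitem{AP04} E.~J. Anderson and C.~N. Potts. Online scheduling of a single machine to minimize total weighted completion time. \emph{Mathematics of Operations Research} 29, 2004.
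\bibitem{CW09} J.~R. Correa and M.~R. Wagner. LP-based online scheduling: from single to parallel machines. \emph{Mathematical Programming} 119, 2009.
\bibitem{Goe97} M.~X. Goemans. Improved approximation algorithms for scheduling with release dates. In \emph{Proc.\ SODA}, 1997.
\bibitem{HV96} J.~A. Hoogeveen and A.~P.~A. Vestjens. Optimal on-line algorithms for single-machine scheduling. In \emph{Proc.\ IPCO}, 1996.
\bibitem{LL09} P.~Liu and X.~Lu. On-line scheduling of parallel machines to minimize total completion times. \emph{Computers \& Operations Research} 36, 2009.
\bibitem{LMMW16} E.~L\"ubbecke, O.~Maurer, N.~Megow, and A.~Wiese. A new approach to online scheduling: approximating the optimal competitive ratio. \emph{ACM Transactions on Algorithms} 13, 2016. arXiv:1204.0897.
\bibitem{MT18} R.~Ma and J.~Tao. An improved 2.11-competitive algorithm for online scheduling on parallel machines to minimize total weighted completion time. \emph{Journal of Industrial and Management Optimization} 14, 2018.
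\bibitem{MS04} N.~Megow and A.~S. Schulz. On-line scheduling to minimize average completion time revisited. \emph{Operations Research Letters} 32, 2004.
\bibitem{Sch22} U.~Schwiegelshohn. Online total completion time scheduling on parallel identical machines. arXiv preprint, July 2022.
\bibitem{Sei00} S.~S. Seiden. A guessing game and randomized online algorithms. In \emph{Proc.\ STOC}, 2000.
\bibitem{Sit10} R.~Sitters. Efficient algorithms for average completion time scheduling. In \emph{Proc.\ IPCO}, 2010.
\bibitem{Tao14} J.~Tao. A better online algorithm for the parallel machine scheduling to minimize the total weighted completion time. \emph{Computers \& Operations Research} 43, 2014.
\bibitem{Ves97} A.~P.~A. Vestjens. \emph{On-line Machine Scheduling}. PhD thesis, Eindhoven University of Technology, 1997.
\end{thebibliography}

\end{document}
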